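\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bH}{\mathbb H^3}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\CH}{CH}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{A tameness theorem for infinite-type hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} We prove that every complete orientable hyperbolic 3-manifold, whatever its fundamental group, is exhausted by compact $\pi_1$-injective submanifolds. This extends the Tameness Theorem to infinitely generated Kleinian groups. The result is uniform: a ball of radius $R$ lies in such a submanifold whose Euler characteristic is bounded in terms of $R$ alone. It is also a new obstruction to hyperbolization: we construct a locally hyperbolic 3-manifold with free fundamental group that has no such exhaustion.\par}

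\section*{Introduction}

All 3-manifolds in this paper are orientable. A \emph{hyperbolic} 3-manifold is a quotient $N=\bH/\Gamma$ by a discrete torsion-free subgroup $\Gamma$ of $\mathrm{PSL}_2(\mathbb C)$. It has \emph{finite type} or \emph{infinite type} according to whether or not $\Gamma$ is finitely generated.

In finite type, the topology of hyperbolic 3-manifolds is described by two theorems. The Tameness Theorem of Agol and Calegari--Gabai \cite{Ag,CG}, conjectured by Marden, says that $N$ is the interior of a compact manifold. Geometrization then says which compact manifolds occur.

Agol asked for a characterisation of hyperbolic 3-manifolds of infinite type \cite{DHM}. There are many examples, such as those of \cite{SS,BMNS}, but few general restrictions. Two immediate ones are that $\pi_1(N)$ has no non-trivial divisible subgroup and that $N$ is \emph{locally hyperbolic}, meaning that its covers of finite type are hyperbolizable. Cremaschi \cite{Cr1,Cr2} showed that these are not sufficient. In \cite{Cr3} he proved an analogue of Geometrization: he determined which manifolds are hyperbolizable among those exhausted by compact hyperbolizable submanifolds with incompressible boundary of bounded genus.

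What has been missing is an analogue of the Tameness Theorem, that is, a result producing a good exhaustion from the hyperbolic metric. Incompressible boundary is too much to ask, as a Schottky group shows. The part of Cremaschi's hypothesis that one can hope for in general is $\pi_1$-injectivity. This is the property that identifies compact pieces of $N$ with covers of finite type, and it is also taken as a hypothesis by Cremaschi and Vargas Pallete \cite{CV}.

\begin{question}
Is every hyperbolic 3-manifold exhausted by compact $\pi_1$-injective submanifolds?
\end{question}

In finite type this asks whether $N$ is a nested union of compact cores, which by work of Souto \cite{So} is a reformulation of Marden's conjecture. Our main result answers the question in general.

\begin{mainthm}\label{main}
Every hyperbolic 3-manifold is exhausted by compact, connected, $\pi_1$-injective submanifolds with hyperbolizable interior.
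\end{mainthm}

We assume nothing about the ends, the cusps, the injectivity radius or the genus of an exhaustion. Theorem \ref{main} follows from a uniform statement which, to our knowledge, is new even in finite type.

\begin{mainthm}\label{uniform}
There is a universal constant $C$ with the following property. In any hyperbolic 3-manifold, any metric ball of radius $R$ is contained in a compact, connected, irreducible, $\pi_1$-injective submanifold $P$ with
\[-\chi(P)\leq \exp\left(Ce^{4R}\right).\]
\end{mainthm}

The Tameness Theorem is used in the proof, but Theorem \ref{main} is not a formal consequence of it. A compact set $K\subset N$ lifts to a cover of finite type and lies in a compact core of that cover. The core need not embed in $N$. Its image contains new loops, the discs that kill these loops may cross $K$ again, and there is no topological reason for this process to stop.

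\begin{mainthm}\label{example}
There is an open 3-manifold $M$ with free fundamental group, all of whose covers of finite type are open handlebodies, which contains a knot that lies in no compact $\pi_1$-injective codimension-zero submanifold. In particular, $M$ is locally hyperbolic but not hyperbolizable.
\end{mainthm}

We record two consequences of Theorem \ref{main}. The second is \cite[Theorem 2.6]{CV} without its exhaustion hypothesis.

\begin{corollary}
Let $N$ be a hyperbolic 3-manifold.
\begin{enumerate}
\item[(i)] If $\pi_1(N)$ is free, or only locally free, then $N$ is a nested union of $\pi_1$-injective handlebodies.
\item[(ii)] If $N$ embeds in $\bS^3$ and has no rank two cusps, then $N$ is a geometric limit of hyperbolic Cantor set complements in $\bS^3$.
\end{enumerate}
\end{corollary}

The condition in Theorem \ref{main} is necessary for hyperbolization. It is not sufficient, by \cite{Cr1}, and we do not claim a complete answer to Agol's problem.

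\step{Detailed overview of the paper:} Section \ref{background} collects the results that we use. In Section \ref{basic} we prove Theorem \ref{example} and study the quantity $c(H)=1-\chi(H)$ for finitely generated subgroups $H\leq\Gamma$. It behaves like the rank of a free group. We call $H$ \emph{compressed} if no finitely generated subgroup of $\Gamma$ containing $H$ has smaller $c$.

Fix a ball $B\subset\bH$ of radius $R$ and centre $o$. Roughly, $H$ is \emph{$R$-isolated} if the set $H\cdot B$ has small one-dimensional Hausdorff content as seen from each point $go$ with $g\notin H$; see Definition \ref{isolated}. Section \ref{topology} turns such a subgroup into a submanifold.

\begin{mainthm}\label{engulf}
Let $N=\bH/\Gamma$ have infinite volume and let $H\leq \Gamma$ be compressed and $R$-isolated. Let $K$ be a compact connected submanifold contained in the image of $B$, such that $\pi_1(K)\to\Gamma$ is non-trivial. Then $K$ lies in a compact, connected, irreducible, $\pi_1$-injective submanifold $P$ with $1-\chi(P)\leq c(H)$.
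\end{mainthm}

In Section \ref{proof} we find the subgroup.

\begin{mainthm}\label{existence}
Let $N=\bH/\Gamma$ have infinite volume, with $\Gamma$ non-abelian, and let $R\geq1$. Then there is a compressed subgroup $H$ with $c(H)\leq\exp(Ce^{4R})$ which is either $R$-isolated or equal to $\Gamma$.
\end{mainthm}

To prove it we adjoin, one at a time, elements $g$ that violate isolation. Each raises $c(H)$ by at most one. A length--area inequality shows that the Dirichlet domain of $g^{-1}Hg$ omits a subset of the sphere at infinity of measure at least $\eta/c(H)$, where $\eta>0$ depends only on $R$. The conjugates that arise at the steps where $c$ increases generate their free product, and this forces the omitted measures to have sum at most one. Since the harmonic series diverges, $c$ stays bounded. A limiting argument then shows that the process stops.

Several of the tools have precedents. The inequality for free products is a form of the paradoxical decomposition of Culler and Shalen \cite{CS,ACCS}. Compressed subgroups of free groups go back to Dicks and Ventura \cite{DV} and were studied with $L^2$-methods by Jaikin-Zapirain \cite{JZ}. The way we propagate the vanishing of a cocycle is due to Peterson and Thom \cite{PT}, and the Morse theory of 2-convex functions is as in \cite{Sha}. Guzman and Shalen \cite{GS} realise freely indecomposable subgroups inside submanifolds of controlled Euler characteristic. Our problem differs in that the submanifold must contain a given compact set, and not just carry its fundamental group.

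\section{Background and conventions}\label{background}

\subsection{Notation and Conventions}
An \emph{exhaustion} of a manifold is a sequence of compact codimension-zero submanifolds $P_i\subset\inte(P_{i+1})$ that covers it. We use the Loop Theorem and innermost disc arguments freely, see \cite{He}. For a compact connected polyhedron $Y$ we put
\[c(Y)=1-\chi(Y).\]

Let $N=\bH/\Gamma$ and fix $o\in\bH$. For $H\leq\Gamma$ we write $p\colon N_H\to N$ for the cover $\bH/H$. The limit set of $H$ is $\Lambda(H)\subset\bS^2$, its complement is $\Omega(H)$ and its convex hull is $\CH(H)$. As $H$ is torsion-free, it is elementary if and only if it is abelian. If $H$ is finitely generated, $c(H)$ denotes $c$ of a compact core of $N_H$. Thus $c(1)=0$, $c(\Z)=1$, and $c(H)\geq1$ when $H\neq 1$. The letter $C$ stands for universal constants, which may change from line to line.

Half-spaces are closed and include their discs at infinity. Their interiors are taken in the closed ball $\bH\cup\bS^2$. Let $U$ be a half-space and let $t$ be the signed distance from $y\in\bH$ to its boundary plane, negative for $y$ inside $U$. The disc at infinity of $U$, seen from $y$, has angular radius
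\[\theta_U(y)=2\arctan e^{-t}.\]
We have $\theta_U\geq\pi/2$ on $U$. Since $d\theta/dt=-\sin\theta=-1/\cosh t$, we also have
\begin{equation}\label{harnack}
\theta_U(y)\leq e^{d(y,y')}\theta_U(y').
\end{equation}

\subsection{Some Kleinian group theory}

\begin{thm}\label{kleinian}
Let $H\leq\Gamma$ be finitely generated and non-abelian.
\begin{enumerate}
\item[(i)] (Tameness \cite{Ag,CG}.) $N_H$ is the interior of a compact manifold.
\item[(ii)] (Ahlfors' measure conjecture, from (i) and \cite{Ca1}.) If $\Omega(H)\neq\varnothing$, then $\Lambda(H)$ has measure zero.
\item[(iii)] (Area inequality \cite{Ah,KS}.) The hyperbolic area of $\Omega(H)/H$ is at most $4\pi(c(H)-1)$.
\item[(iv)] (Covering Theorem \cite{Ca2}.) If $N$ has infinite volume, then each geometrically infinite end of the non-cuspidal part of $N_H$ has a neighbourhood on which $p$ is finite-to-one.
\end{enumerate}
\end{thm}

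\begin{lem}\label{finite}
Let $N$ have infinite volume and let $H$ be finitely generated and non-abelian. For every $r$, only finitely many cosets $Hg$ satisfy $d(go,\CH(H))\leq r$. In particular, if $\Omega(H)=\varnothing$ then $H$ has finite index in $\Gamma$.
\end{lem}

\begin{proof}
Otherwise a fibre of $p$ contains infinitely many points $x_n$ within distance $r$ of the convex core of $N_H$. The injectivity radius is bounded below on the $r$-balls around the $x_n$. So these balls lie in the non-cuspidal part, if the cusps are taken small enough, and a subsequence exits one of its finitely many ends. The balls meet the convex core, so that end is geometrically infinite. This contradicts Theorem \ref{kleinian}(iv).
\end{proof}

\subsection{Square-summable cocycles}
Let $G$ be a countable group, acting on $\ell^2G$ by $(gv)(x)=v(g^{-1}x)$. Let $L$ be a finitely generated group with a homomorphism to $G$. We write $Z^1(L)$ for the space of maps $z\colon L\to\ell^2G$ with $z(ab)=z(a)+az(b)$. Evaluation on $k$ generators identifies it with a closed subspace of $(\ell^2G)^k$ invariant under right translations, so it has a finite von Neumann dimension. We use three facts, see \cite{Lu}.
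\begin{enumerate}
\item[(D1)] If there is a bounded equivariant injection $V\to W$ between such spaces, then $\dim V\leq\dim W$. If equality holds, the image is dense.
\item[(D2)] If $L=\pi_1(Y)$ for a compact connected 3-manifold $Y$ with $\partial Y\neq\varnothing$, then $\dim Z^1(L)\geq c(Y)$.
\item[(D3)] Equality holds in (D2) if $Y$ is irreducible and $L\to G$ is injective.
\end{enumerate}
For (D2), note that $Y$ collapses to a 2-complex, so $L$ has a presentation of deficiency $c(Y)$. Fact (D3) is the vanishing of the second $L^2$-Betti number of $Y$, due to Lott and L\"uck \cite{LL}.

\subsection{Least area surfaces}
The following combines the existence theory of \cite{SY,HS} with \cite[\S\S2--7]{FHS} and \cite[\S5]{Wa}.

\begin{thm}\label{leastarea}
Let $X$ be a compact irreducible 3-manifold with a real analytic metric and strictly convex boundary, and let $X'$ be a cover of $X$. Let $S\subset\inte(X')$ be a closed, embedded, two-sided incompressible surface with no sphere components. Suppose that no two components of $S$ cobound a product and that none bounds a twisted $I$-bundle. Then $S$ is isotopic to an analytic surface in $\inte(X')$ whose components have least area in their homotopy classes. The lifts of this surface to the universal cover are properly embedded planes, and each disc in such a plane has least area among discs with the same boundary.
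\end{thm}

\begin{lem}\label{planes}
If $\Pi$ and $\Pi'$ are translates of these planes under $\pi_1(X)$, then $\Pi\cap\Pi'$ has no compact component.
\end{lem}

\begin{proof}
This is the exchange argument of \cite{FHS}. If $\Pi\neq\Pi'$, their intersection is a locally finite graph with all valences at least two. A compact component would contain a circle, bounding distinct discs of equal area in $\Pi$ and $\Pi'$. Exchanging the discs and rounding the corner would lower the area of a larger disc in $\Pi$.
\end{proof}

\section{An example and basic results}\label{basic}

\subsection{A locally hyperbolic manifold with no $\pi_1$-injective exhaustion}
The example is built from the links that define Antoine's necklace. Related constructions in finite type appear in \cite{ST,FG}.

In a solid torus $T$ consider a closed chain $\lambda\cup\mu$ of two unknots which goes once around $T$, the two clasps having the same sign. Each of $\lambda,\mu$ lies in a ball, and their linking number is $\pm2$. Their lifts to the universal cover of $T$ form an infinite chain in which consecutive components have linking number $\pm1$. So no ball in $T$ contains $\lambda\cup\mu$. It follows that $T\setminus(\lambda\cup\mu)$ is irreducible and that $\partial T$ is incompressible in it. Since gluing irreducible manifolds along incompressible tori gives an irreducible manifold, we get:
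\begin{enumerate}
\item[$(*)$] If a link in $\R^3$ with at least two components is non-split, it remains non-split after each component is replaced by a copy of $\lambda\cup\mu$ in its regular neighbourhood.
\end{enumerate}

For $n\geq1$ let $V_n=A_n\natural T_n$ be the boundary connected sum of a handlebody $A_n$ of genus $n$ and a solid torus $T_n$. Write $\pi_1(A_n)=F_n=\langle t_1,\dots,t_n\rangle$. Decompose $V_{n+1}$ as a row
\[V_{n+1}=A_n^+\,\natural\, J_{n+1}\,\natural\, T_{n+1},\]
where $A_n^+$ has genus $n$ and carries $F_n$, and $J_{n+1}$ is a solid torus carrying $t_{n+1}$.

Place $\lambda\cup\mu$ in $T_{n+1}$ with one clasp next to the disc $J_{n+1}\cap T_{n+1}$. Join $\lambda$ to $\mu$ by a band that goes straight to this disc, runs once around $J_{n+1}$, and comes straight back. Call the resulting knot $k_n$. Embed $V_n$ in $\inte(V_{n+1})$ as follows: $A_n$ goes to the complement of a collar in $A_n^+$, and $T_n$ goes to a regular neighbourhood of $k_n$, joined to $A_n$ by a finger inside $A_n^+\cup J_{n+1}$. Define $M=\bigcup_nV_n$.

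\begin{proof}[Proof of Theorem \ref{example}]
The manifold $M$ is irreducible, being a nested union of handlebodies. Since $k_n$ is null-homotopic in $V_{n+1}$, the group $\pi_1(M)$ is free on $t_1,t_2,\dots$. Let $M_n$ be the cover corresponding to $F_n$. Then $V_n$ lifts to $M_n$, and we use the same notation for the lift.

\step{Step 1:} Each $M_n$ is an open handlebody.

\smallskip
In $M_n$, the handlebody $A_n^+$ is attached to the universal cover of $J_{n+1}$, and the two ends $\lambda,\mu$ of $k_n$ lie in different lifts of $T_{n+1}$. So $T_n$ lies in the union of $A_n^+$ and a ball attached to it along a disc. This union is a handlebody $W_n\supset V_n$ with $W_n\setminus\inte(A_n)$ a product.

Any compact subset of $M_n$ lies, for large $m$, in the interior of the preimage of $W_m$ under $M_n\to M_m$. This preimage is a thickening of a rose with trees attached, and $A_n$ is a thickening of the rose. Hence $M_n$ is exhausted by submanifolds obtained from $A_n$ by adding a product to $\partial A_n$. The region between two of them is a product by \cite{Wa}, so $M_n\cong\inte(A_n)$.

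Every cover of $M$ of finite type covers some $M_n$, so it is an open handlebody as well. In particular the universal cover of $M$ is $\R^3$.

\step{Step 2:} No compact $\pi_1$-injective submanifold $P$ contains $k_1$.

\smallskip
Suppose one does. We may assume that $P$ is connected and contains $k_1$ in its interior. After adding the balls bounded by its boundary spheres, $P$ is irreducible, because it is $\pi_1$-injective in the irreducible manifold $M$. Choose $m$ with $\pi_1(P)\leq F_m$. Let $\tilde k_n\subset \R^3$ be the base lift of $k_n$, and let $\tilde P$ be the component of the preimage of $P$ containing $\tilde k_1$. By \cite[8.1]{Wa}, $\inte(\tilde P)\cong\R^3$.

We label so that the base lift of $T_{n+1}$ contains the $\lambda$-end of $\tilde k_n$ and the $\mu$-end of $t_{n+1}^{-1}\tilde k_n$. The other two ends of these knots are alone in their lifts of $T_{n+1}$, so they can be pulled back along the bands. Thus $\tilde k_n\cup t_{n+1}^{-1}\tilde k_n$ is isotopic, within one component of the preimage of $V_{n+1}$, to the chain $\lambda\cup\mu$ around $\tilde k_{n+1}$. For $1\leq n\leq m$ consider the link
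\[L_n=\bigcup t_{m+1}^{-e_{m+1}}\cdots t_{n+1}^{-e_{n+1}}\,\tilde k_n,\qquad e_i\in\{0,1\}.\]
The two components of $L_m$ have linking number $\pm 2$, so $L_m$ is non-split. For $n<m$, the components of $L_{n+1}$ lie in distinct components of the preimage of $V_{n+1}$. Hence, up to isotopy, $L_n$ is obtained from $L_{n+1}$ by the operation in $(*)$. By induction $L_1$ is non-split.

Each component of $L_1$ is either contained in $\inte(\tilde P)$ or disjoint from it. The knot $\tilde k_1$ is of the first kind, and the components with $e_{m+1}=1$ are of the second. A large ball in $\inte(\tilde P)$ therefore splits $L_1$, a contradiction.

\smallskip
The last assertion of the theorem follows from Theorem \ref{main}.
\end{proof}

\subsection{The Euler characteristic of subgroups}
From here until Section \ref{conclusion}, $N=\bH/\Gamma$ has infinite volume. With coefficients in $\ell^2\Gamma$, fact (D3) gives $\dim Z^1(H)=c(H)$ for every finitely generated $H\leq\Gamma$.

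\begin{lem}\label{subadditive}
Let $H,H'\leq\Gamma$ be finitely generated and let $L=\langle H,H'\rangle$. Then $c(L)\leq c(H)+c(H')$. If equality holds, then $L=H*H'$.
\end{lem}

\begin{proof}
Restriction identifies $Z^1(L)$ with a closed subspace of $Z^1(H)\oplus Z^1(H')$, which gives the inequality. If equality holds, this subspace is everything by (D1). So there is $z\in Z^1(L)$ that vanishes on $H$ and has $z(h')=\delta_{h'}-\delta_1$ for $h'\in H'$.

Suppose $L$ is not the free product. A shortest non-empty reduced word that is trivial in $L$ is cyclically reduced, so we may write it as $w=h_1h_1'\cdots h_nh_n'$. By minimality its prefixes $w_1,\dots,w_{2n}$ are distinct in $L$. Then $z(w)=\sum_i(\delta_{w_{2i}}-\delta_{w_{2i-1}})\neq0$, although $w=1$.
\end{proof}

\begin{lem}\label{drop}
Let $H\leq\Gamma$ be finitely generated with $\Omega(H)\neq\varnothing$, and let $g\in\Gamma\setminus H$. If $H\cap gHg^{-1}$ is non-abelian, then $c(\langle H,g\rangle)<c(H)$.
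\end{lem}

\begin{proof}
Let $L=\langle H,g\rangle$. For $z\in Z^1(L)$ and $a\in H\cap gHg^{-1}$ we have
\begin{equation}\label{cocycle}
z(a)-gz(g^{-1}ag)=(1-a)z(g).
\end{equation}
If $a\neq1$, then $1-a$ is injective on $\ell^2\Gamma$. Hence the restriction $Z^1(L)\to Z^1(H)$ is injective. By (D1) it suffices to find a non-zero bounded functional on $Z^1(H)$ that vanishes on the image.

Choose a Schottky subgroup $F=\langle a_1,a_2\rangle$ of $H\cap gHg^{-1}$. Its Cayley tree has oriented edges $(x,xa_i)$. Work in the ball model centred at $o$, and choose a linear function $u$ on $\R^3$ taking different values at two points of $\Lambda(F)$. Take vertices $x_-,x_+$ far out along the line of the tree joining the two corresponding ends. Let $\omega$ be the flow that has strength one from $x_-$ to $x_+$, divides equally at each vertex beyond $x_+$, and arrives at $x_-$ in the same way. It is divergence-free and square-summable. For $z\in Z^1(H)$ put
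\[\Phi(z)=\sum_{x\in F}\sum_{i=1,2}\omega(x,xa_i)\,\big(z(a_i)-gz(g^{-1}a_ig)\big)(x^{-1}).\]
This is a bounded functional. If $z$ extends to $L$ and $v=z(g)$, then by \eqref{cocycle} the last factor is $v(x^{-1})-v((xa_i)^{-1})$. So $\Phi(z)=0$, because $\omega$ is divergence-free.

Now define $f\colon\Gamma\to\R$ by $f(x)=u(x^{-1}o)$ for $x\in H$ and $f=0$ elsewhere. For $h\in H$ let $z(h)=hf-f$. This function is supported on $H$, and for $x\in H$
\[z(h)(x^{-1})=u(xho)-u(xo)=O\big(e^{-d(o,xo)}\big).\]
Since $\Omega(H)\neq\varnothing$, the series $\sum_{x\in H}e^{-2d(o,xo)}$ converges. So $z\in Z^1(H)$. The functions $gz(g^{-1}a_ig)$ are supported on $gH$, which misses $F$. Therefore
\[\Phi(z)=\sum_{x,i}\omega(x,xa_i)\big(u(xa_io)-u(xo)\big).\]
This sum telescopes to an average of $u$ over the limit points beyond $x_+$, minus an average over those beyond $x_-$. It is non-zero when $x_\pm$ are far enough out.
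\end{proof}

\begin{defin}
For a finitely generated $H\leq\Gamma$, let $\bar c(H)$ be the minimum of $c(L)$ over the finitely generated groups $L$ with $H\leq L\leq\Gamma$. We say that $H$ is \emph{compressed} if $\bar c(H)=c(H)$.
\end{defin}

Any $L$ attaining the minimum is compressed. The function $\bar c$ is monotone and invariant under conjugation, and Lemma \ref{subadditive} gives $\bar c(\langle H,H'\rangle)\leq\bar c(H)+\bar c(H')$.

\section{Topological constructions}\label{topology}

The aim of this section is to prove Theorem \ref{engulf}. We first show that $\pi_1$-injectivity can be detected by counting Euler characteristic. We then move a compact core of $N_H$ off the unwanted lifts of a graph, and project it to $N$ without increasing $c$.

\subsection{Taut submanifolds}

\begin{defin}
Let $P$ be a compact connected codimension-zero submanifold of a cover $N'$ of $N$. Write $\bar c(P)$ for $\bar c$ of the image of $\pi_1(P)$ in $\Gamma$. We say that $P$ is \emph{full} if no component of $N'\setminus P$ has compact closure. We say that $P$ is \emph{taut} if it is full and $c(P)=\bar c(P)$. The \emph{weight} of $P$ is the sum of the squares of the genera of the components of $\partial P$.
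\end{defin}

As $N'$ is irreducible, a full submanifold is irreducible, and it is a ball if its boundary contains a sphere. Also $c(P)=1-\chi(\partial P)/2$. So if $\partial P$ contains no sphere, then making $P$ full by adding its relatively compact complementary components does not increase $c$.

\begin{lem}\label{taut}
If $P$ is full, then $c(P)\geq\bar c(P)$. If $P$ is taut, then:
\begin{enumerate}
\item[(i)] $P$ is $\pi_1$-injective;
\item[(ii)] $\partial P$ has no compressing disc outside $P$;
\item[(iii)] the pieces $P'$ obtained by cutting $P$ along a compressing disc are taut, have smaller weight, and satisfy $c(P')\leq c(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the weight, which drops under compressions. If $\partial P$ has no compressing disc on either side, then $P$ is $\pi_1$-injective and aspherical. So $c(P)=c(\pi_1(P))\geq\bar c(P)$, and there is nothing more to prove.

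Suppose there is a compressing disc outside $P$. Attaching a 2-handle along it gives $P_1$ with $c(P_1)=c(P)-1$. If $\partial P_1$ contains no sphere, let $P_2$ be obtained by making $P_1$ full. Then
\[\bar c(P)\leq\bar c(P_2)\leq c(P_2)<c(P).\]
If $\partial P_1$ contains a sphere, then we compressed a torus. The adjacent complementary component stays connected and is not relatively compact, so the ball bounded by the sphere contains $P$. Thus $\bar c(P)=0<c(P)$. The inequality is strict in both cases, which proves (ii).

Suppose there is a compressing disc inside $P$. If it separates, let $P',P''$ be the two pieces. If not, let $P'$ be the single piece and let $P''$ be a circle crossing the disc once. The three-dimensional pieces are full, $\pi_1(P)=\pi_1(P')*\pi_1(P'')$, and $c(P)=c(P')+c(P'')$. Let $H',H''\leq\Gamma$ be the images of the two factors. By induction,
\[\bar c(P)\leq\bar c(H')+\bar c(H'')\leq c(P')+c(P'')=c(P).\]
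If $P$ is taut, equality holds throughout, which gives (iii). Each factor then injects in $\Gamma$: for a piece this is the induction hypothesis, and for the circle it holds because $\bar c(H'')=1$. Hence
\[c(\langle H',H''\rangle)\geq\bar c(P)=c(H')+c(H'').\]
By Lemma \ref{subadditive}, $\langle H',H''\rangle=H'*H''$. This proves (i).
\end{proof}

\subsection{Isolated subgroups}
Fix $R$ and let $B\subset\bH$ be the closed ball of radius $R$ about $o$.

\begin{defin}\label{isolated}
For $H\leq\Gamma$ and $y\in\bH$ let
\[\kappa_H(y)=\inf\sum_i\theta_{U_i}(y),\]
where the infimum is over all finite families of half-spaces whose interiors cover the compact set $HB\cup\Lambda(H)$. We say that $H$ is \emph{$R$-isolated} if it is finitely generated and non-abelian, $\Omega(H)\neq\varnothing$, and
\[\kappa_H(go)<e^{-R}\quad\text{for all }g\in\Gamma\setminus H.\]
\end{defin}

The function $\kappa_H$ is $H$-invariant and is at least $\pi/2$ on $HB$. If $H$ is $R$-isolated, then \eqref{harnack} gives $\kappa_H<1$ on $gB$ for every $g\notin H$. In particular $HB$ misses these balls, so $p$ is injective on the image of $B$ in $N_H$.

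For the rest of the section $H$ is compressed and $R$-isolated, and $\Delta\subset N$ is a finite connected graph in the image of $B$ with $\pi_1(\Delta)\to\Gamma$ non-trivial. Then
\[p^{-1}(\Delta)=\Delta_0\sqcup Y,\]
where $\Delta_0$ lies in the image of $B$ and maps homeomorphically to $\Delta$, while $Y$ is a closed locally finite graph on which $\kappa_H<1$.

\begin{prop}\label{core}
There is a taut submanifold $Q\subset N_H$ with $\Delta_0\subset\inte(Q)$, $Q\cap Y=\varnothing$ and $c(Q)=c(H)$.
\end{prop}

\begin{proof}
Call a smooth function \emph{2-convex} if its Hessian has positive trace on every tangent 2-plane. The critical points of such a function have index at most one.

\step{Step 1:} There is a smooth function $\psi\geq0$ on $N_H$ such that:
\begin{enumerate}
\item[(a)] $\psi=0$ on $\Delta_0$, $\inf_Y\psi>0$, and $Y\cap\{\psi\leq m\}$ is compact for every $m$;
\item[(b)] $\psi$ is 2-convex where it is positive;
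\item[(c)] for each $a>0$, $|\nabla\psi|$ is bounded away from zero on $\{\psi\geq a\}$ outside a compact set.
\end{enumerate}

Fix a smooth function $\beta$ on $\R$ which vanishes on $(-\infty,0]$ and has $\beta',\beta''>0$ on $(0,\infty)$. Take a closed metric neighbourhood of the convex core of $N_H$ that contains $\Delta_0$, and let $s$ be the distance to it. By Lemma \ref{finite}, $Y\cap\{s\leq T\}$ is compact for every $T$.

The function $\sinh s$ is strictly convex on $\{s>0\}$. Indeed, its lift is the supremum of the functions $\sinh t$, for $t$ the signed distance to a support plane, and $\Hess(\sinh t)$ is $\sinh t$ times the metric. By \cite{GW} there is a smooth strictly convex $f$ on $\{s>0\}$ with $|f-\sinh s|<1/2$. Put $\psi_0=\beta(f-2)$, extended by zero. It is smooth and convex, strictly convex where positive, at least $\beta(1)$ on $\{s\geq2\}$, and it grows at least exponentially in $s$. Convexity gives
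\begin{equation}\label{gradient}
|\nabla\psi_0|\geq\psi_0/s.
\end{equation}

Next let $U$ be a half-space with signed distance function $t$, and put $\sigma_U=h(\theta_U)$, where $h(\theta)=2\sin(\theta/2)$. Recall that $\Hess t=\tanh t\,(\langle\cdot,\cdot\rangle-dt^2)$. On a 2-plane on which $dt$ has squared norm $u\in[0,1]$, the trace of $\Hess\sigma_U$ is therefore
\[\frac{h''(\theta_U)}{\cosh^2t}\,u-\frac{2h'(\theta_U)\tanh t}{\cosh t}\,(1-u).\]
This is negative outside $U$. Note also that $\sigma_U\leq\theta_U$, and that $\sigma_U\geq\sqrt2$ on $U$.

Let $y\in\bH$ lie over a point of $Y$. Since $\kappa_H(y)<1$, there is a family $\{U_i\}$ as in Definition \ref{isolated} such that $\Theta=\sum_i\sigma_{U_i}$ has $\Theta(y)<1$. The function $\beta(1-\Theta)$ vanishes on every $U_i$, is 2-convex where positive, and has bounded gradient. The closure of its support is a compact subset of $\bH\cup\Omega(H)$, so the $H$-translates of the support are locally finite and have bounded multiplicity. Summing the translates of this function gives a smooth function $\psi_y$ on $N_H$. It has bounded gradient, vanishes on $\Delta_0$, is positive at the image of $y$, and is 2-convex where positive. Its support meets each $\{s\leq T\}$ in a compact set.

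Choose finitely many $\psi_y$ whose sum is positive on $Y\cap\{s\leq2\}$, and add $\psi_0$ to obtain $\psi$. Then (a) and (b) hold. By \eqref{gradient} there is $T$ with $|\nabla\psi|\geq1$ on $\{s\geq T\}$. On $\{s\leq T\}$ we have $\psi=\psi_0$ outside a compact set, and there $|\nabla\psi|\geq\psi/T$. This proves (c).

\step{Step 2:} The gradient flow of $\psi$ moves $Y$ off a core.

\smallskip
By Tameness, removing a collar from the compactification of $N_H$ gives a full compact core $Q_0$ with $\Delta_0\subset\inte(Q_0)$. It is taut because $H$ is compressed.

Choose $a>0$ with $\inf_Y\psi>3a$. By (c), after a $C^2$-small perturbation with compact support in $\{\psi>0\}$, the critical points in $\{\psi\geq a\}$ are non-degenerate and finite in number. Let $m=\max_{Q_0}\psi$. Consider a bounded vector field which is a non-negative multiple of $\nabla\psi$, vanishes on $\{\psi\leq a\}$, and equals $\nabla\psi/\sqrt{1+|\nabla\psi|^2}$ on $\{\psi\geq2a\}$. Its flow is complete and fixes $\Delta_0$.

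If $\psi$ is bounded along a forward orbit in $\{\psi\geq2a\}$, then by (c) the orbit spends a finite total time outside a compact set. So it is bounded and converges to a critical point. By (b), the points with such orbits form a finite union of immersed submanifolds of dimension at most one. As $Y$ is a graph, a small compactly supported isotopy fixing $\Delta_0$ moves the compact set $Y\cap\{\psi\leq m+1\}$ off this union. Flowing for a long enough time then carries all of $Y$ into $\{\psi>m\}$, and hence off $Q_0$. Let $Q$ be the preimage of $Q_0$ under the resulting diffeomorphism of $N_H$.
\end{proof}

\subsection{From the cover to the manifold}
The restriction of $p$ to $Q$ is one-to-one over $\Delta$, but it may have many self-intersections elsewhere. We now show that they can be arranged to cost no Euler characteristic.

\begin{prop}\label{descend}
There is a taut submanifold $P\subset N$ with $\Delta\subset\inte(P)$ and $c(P)\leq c(H)$.
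\end{prop}

\begin{proof}
Among the taut $Q\subset N_H$ with $\Delta_0\subset\inte(Q)$, $Q\cap Y=\varnothing$ and $c(Q)\leq c(H)$, take one of least weight. Such submanifolds exist by Proposition \ref{core}. As $Q$ is not a ball, $\partial Q$ contains no sphere. By Lemma \ref{taut}(ii) and (iii), $\partial Q$ is incompressible in $N_H\setminus p^{-1}(\Delta)$.

Let $V$ be a regular neighbourhood of $\Delta$, so thin that its lift $V_0$ around $\Delta_0$ lies in $\inte(Q)$ and the rest of $p^{-1}(V)$ misses $Q$. Put $Q'=Q\setminus\inte(V_0)$. Take a full submanifold of $N$ containing $p(Q)$ in its interior, and remove $\inte(V)$ from it to obtain $X$. Since $\Delta$ and $\Delta_0$ lie in no ball, $X$ and $Q'$ are irreducible. In particular $G=\pi_1(X)$ is torsion-free. Let $X'$ be the component of $p^{-1}(X)$ containing $Q'$. The surface $\partial Q$ is incompressible in $X'$, so $G_0=\pi_1(Q')$ injects in $G$.

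No compact submanifold of $X'$ is bounded by components of $\partial Q$. Such a submanifold would either contain $V_0$, which is not in $X'$, or contradict the fullness of $Q$. Give $X$ an analytic metric with strictly convex boundary. By Theorem \ref{leastarea}, after an isotopy we may assume that the components of $\partial Q$ have least area in $X'$. Then $Q'$ and $W=p(Q')$ are compact semianalytic sets, and hence polyhedra \cite{Lo}.

\step{Claim 1:} If $q,q'\in Q'$ have the same image, then some loop in $W$ that is non-trivial in $G$ lifts to loops in $Q'$ based at both $q$ and $q'$.

\smallskip
\emph{Proof of Claim:} Let $\tilde Q$ be the component of the preimage of $Q'$ in the universal cover $\tilde X$ with stabiliser $G_0$. Its frontier is a locally finite disjoint union of planes. There are $g\in G$ and $y\in\tilde Q\cap g\tilde Q$ such that $y$ lies over $q$ and $g^{-1}y$ lies over $q'$. Let $E$ be the component of $\tilde Q\cap g\tilde Q$ containing $y$.

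Suppose $E$ is compact. By Lemma \ref{planes} it contains no point that lies on both frontiers. So $E$ meets each frontier in an open and closed subset. These subsets are empty, because planes are not compact. Then $E$ is open and closed in the non-compact connected space $\tilde X$, which is absurd.

Thus $E$ is not compact. Its quotient by its stabiliser in $G_0\cap gG_0g^{-1}$ is a component of the compact polyhedron $\{(x,x')\in Q'\times Q':p(x)=p(x')\}$. So the stabiliser contains an element $b\neq1$. A path in $E$ from $y$ to $by$ projects to the required loop.\hfill$\square$

\step{Claim 2:} With coefficients in $\ell^2G$, the pull-back $Z^1(\pi_1(W))\to Z^1(\pi_1(Q'))$ is injective.

\smallskip
\emph{Proof of Claim:} A cocycle $z$ defines an affine action $\gamma\cdot v=\gamma v+z(\gamma)$ of $\pi_1(W)$ on $\ell^2G$, and so a flat affine bundle over $W$. If $z$ pulls back to zero, the origin extends to a parallel section $\zeta$ over $Q'$. Let $q,q'$ have the same image. The holonomy of the loop from Claim 1 fixes both $\zeta(q)$ and $\zeta(q')$. Its linear part is an element of infinite order in $G$, which fixes no non-zero vector of $\ell^2G$. Hence $\zeta(q)=\zeta(q')$. Since $Q'\to W$ is a quotient map, $\zeta$ descends to a parallel section over $W$. Thus $\pi_1(W)$ fixes the origin, that is, $z=0$.\hfill$\square$

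\medskip
Let $P'$ be a regular neighbourhood of $W$ in $X$ with its boundary spheres capped off by balls. These balls lie outside the neighbourhood, since $W$ is connected and contains $\partial V$. So $\pi_1(P')=\pi_1(W)$. Facts (D1)--(D3) and Claim 2 give
\[c(P')\leq\dim Z^1(\pi_1(W))\leq\dim Z^1(\pi_1(Q'))=c(Q').\]
Gluing $V$ and $V_0$ back in, we get $c(V\cup P')\leq c(Q)$. Let $P$ be obtained by making $V\cup P'$ full. It contains $p(Q)$, so
\[c(P)\leq c(Q)=\bar c(Q)\leq\bar c(P).\]
By Lemma \ref{taut}, $P$ is taut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{engulf}]
Triangulate $K$ and let $\Delta$ be its 1-skeleton. Take $P$ as in Proposition \ref{descend}, of least weight. By Lemma \ref{taut}, $P$ is $\pi_1$-injective and $\partial P$ is incompressible in the irreducible manifold $N\setminus\Delta$. In general position $\partial P$ meets the 2-simplices of $K$ in circles. We remove these, innermost first, by isotopies that fix $\Delta$. No component of $\partial P$ can lie in a 3-simplex, so now $\partial P$ misses $K$. As $K$ is connected, $K\subset P$.
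\end{proof}

\section{Proof of the Main Theorem}\label{proof}

It remains to find isolated subgroups. This rests on two inequalities for the same quantity.

\subsection{Two inequalities at infinity}

\begin{defin}
For $G\leq\Gamma$ and $x\in\bH$, let $E_x(G)\subset\bS^2$ be the union of the open discs at infinity of the half-spaces $\{y:d(y,\gamma x)\leq d(y,x)\}$, for $\gamma\in G\setminus\{1\}$. Let $\eps_x(G)$ be its measure for the visual probability measure at $x$.
\end{defin}

Note that $\eps_{gx}(G)=\eps_x(g^{-1}Gg)$. In the ball model centred at $x$, the complement of $E_x(G)$ is
\[\mathcal D_x(G)=\{\xi:|\gamma'(\xi)|\leq1\text{ for all }\gamma\in G\},\]
the boundary at infinity of the Dirichlet domain. Away from countably many circles, it contains at most one point of each orbit.

\begin{lem}\label{freeproduct}
Suppose that $G_1,\dots,G_n\leq\Gamma$ generate their free product $G$, and that $\Lambda(G)$ has measure zero. Then $\sum_j\eps_x(G_j)\leq1$ for every $x$.
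\end{lem}

\begin{proof}
Let $\mathcal F$ be a Borel fundamental set for $G$ in $\Omega(G)$. Let $S_j$ be the union of the sets $w\mathcal F$ over the reduced words $w$ that begin with a letter of $G_j$. The $S_j$ are pairwise disjoint, and $\Omega(G)\setminus S_j$ contains at most one point of each $G_j$-orbit.

For $\xi\in\Omega(G)$ choose, measurably, $\gamma_\xi\in G_j$ that maximises $|\gamma'(\xi)|$. Then $\gamma_\xi\xi\in\mathcal D_x(G_j)$ and $|\gamma_\xi'(\xi)|\geq1$. So $\xi\mapsto\gamma_\xi\xi$ injects $\Omega(G)\setminus S_j$ into $\mathcal D_x(G_j)$ without decreasing area. Hence $\eps_x(G_j)$ is at most the visual measure of $S_j$.
\end{proof}

\begin{prop}\label{lengtharea}
Let $H\leq\Gamma$ be finitely generated and non-abelian, with $\Omega(H)\neq\varnothing$. Then for every $x\in\bH$,
\[\kappa_H(x)\leq Ce^R\left(\sqrt{c(H)\,\eps_x(H)}+e^{-d(x,Ho)}\right).\]
\end{prop}

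\begin{proof}
Use the ball model centred at $x$ and the round metric on $\bS^2$. Write $c=c(H)$, $E=E_x(H)$ and $\eps=\eps_x(H)$, and put $s=\sqrt{\eps/c}\in(0,1]$. We will cover $HB\cup\Lambda(H)$ by the half-spaces over round discs whose total radius is bounded as stated. Since $\kappa_H\leq2\pi$ always, we may assume that $x\notin Ho$ and that all these discs have radius less than $\pi$.

As $\Omega(H)$ is dense, there are $\xi_1,\xi_2\in\Omega(H)$ joined by a geodesic passing within distance $1$ of $o$. The set $\Lambda'=\Lambda(H)\cup H\xi_1\cup H\xi_2$ is closed. Let $\Omega'$ be its complement. The surface $\Omega'/H$ is $\Omega(H)/H$ with at most two more punctures, so by Theorem \ref{kleinian}(iii) its area is at most $4\pi c$.

\step{Step 1:} A maximal $s$-separated subset $A$ of $\Lambda'$ has at most $Cc$ points.

\smallskip
Let $n=|A|$ and assume $n\geq3$. The hyperbolic metric of $\bS^2\setminus A$ has area $2\pi(n-2)$. We estimate this area on three sets which cover the sphere, using the Schwarz Lemma each time.

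First, the disc of radius $s/16$ about a point of $A$ has area at most $2\pi/\log8<\pi$, by comparison with the punctured disc of radius $s/2$. Second, outside these discs the density of the metric is at most $32/s$, so the part of $E$ outside them has area at most $C\eps/s^2$. Third, up to measure zero $\mathcal D_x(H)$ lies in $\Omega'$ and injects into $\Omega'/H$. As $\Omega'\subset\bS^2\setminus A$, the area of $\mathcal D_x(H)$ is at most $4\pi c$. Altogether
\[2\pi(n-2)\leq\pi n+C\eps/s^2+4\pi c.\]
Since $\eps/s^2=c\geq1$, this gives $n\leq Cc$.

\medskip
For $y\in Ho$ let $r(y)=d(x,y)$. For $t>0$, consider the half-space which is orthogonal to the line through $x$ and $y$, contains $y$ at depth $t$, and contains the ray from $y$ pointing away from $x$. Let $D(y,t)$ be its disc at infinity. This disc has radius at most $2e^{t-r(y)}$. The ball of radius $R$ about $y$ lies in the interior of the half-space over $D(y,R+1)$.

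\step{Step 2:} The limit set and the balls about the points $y\in Ho$ with $e^{-r(y)}\leq s$ can be covered with total radius $Ce^Rcs$.

\smallskip
Such a point $y$ is within distance $1$ of a geodesic with endpoints in $\Lambda'$. The complement of a half-space is convex, so one endpoint lies in $D(y,2)$. Hence $D(y,R+1)$ lies in the disc of radius $Ce^Rs$ about a point of $A$. These discs also cover $\Lambda(H)$, and Step 1 bounds their number.

\step{Step 3:} The remaining balls can be covered with total radius $Ce^R(\eps/s+e^{-d(x,Ho)})$.

\smallskip
Finitely many points of $Ho$ remain. For a point $y_0\in Ho$ nearest to $x$ we use the disc $D(y_0,R+1)$. Any other point is $y=\gamma y_0$ with $\gamma\in H\setminus\{1\}$, and
\[d(y,\gamma x)=d(y_0,x)\leq d(y,x).\]
So $E$ has visual measure at least $1/2$ from $y$. The disc $D(y,1)$ has visual measure $(1+\tanh1)/2>3/4$ from $y$. The visual measure at $y$ is at most $e^{2r(y)}$ times that at $x$. Hence $E\cap D(y,1)$ has visual measure at least $e^{-2r(y)}/4$ from $x$.

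Go through the remaining points other than $y_0$ in order of increasing $r$, keeping $y$ whenever $D(y,1)$ misses the discs already kept. The kept points $y_j$ satisfy $\sum_je^{-2r(y_j)}\leq4\eps$. Since $e^{-r(y_j)}>s$, we get
\[\sum_je^{-r(y_j)}\leq4\eps/s.\]
For each point $y$ considered, $D(y,1)$ meets some $D(y_j,1)$ with $r(y_j)\leq r(y)$. So $D(y,R+1)$ lies in the disc of radius $Ce^{R-r(y_j)}$ concentric with $D(y_j,1)$. This proves Step 3.

\medskip
The proposition follows, since $cs=\eps/s=\sqrt{c\eps}$.
\end{proof}

\subsection{Existence of isolated subgroups}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $C_0\geq1$ be the constant of Proposition \ref{lengtharea}, and put
\[R_0=2R+\log(2C_0),\qquad\eta=e^{-4R}/(4C_0^2).\]

The subgroup generated by $\{\gamma\in\Gamma:d(o,\gamma o)\leq R_0\}$ has rank at most $Ce^{R_0}$. This is Gromov's short basis argument, which we recall. Choose generators $\gamma_1,\gamma_2,\dots$ in turn, each of least displacement among the elements not generated by the previous ones. Then $[\gamma_io,\gamma_jo]$ is a longest side of the triangle with third vertex $o$. By the law of cosines the angle $\alpha$ at $o$ has $1-\cos\alpha\geq1/(1+\cosh R_0)$, which bounds the number of generators.

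Adjoin two non-commuting elements to this subgroup, and let $H_0$ be a finitely generated subgroup containing the result with $c(H_0)$ minimal. Then $H_0$ is compressed and non-abelian, and Lemma \ref{subadditive} gives $c(H_0)\leq Ce^{2R}$.

Given $H_n$, we stop if $\Omega(H_n)=\varnothing$ or if $H_n$ is $R$-isolated. Otherwise we choose
\begin{equation}\label{bad}
g_n\notin H_n\quad\text{with}\quad\kappa_{H_n}(g_no)\geq e^{-R},
\end{equation}
and let $H_{n+1}$ be a finitely generated subgroup containing $\langle H_n,g_n\rangle$ with $c(H_{n+1})$ minimal. All the $H_n$ are compressed. Writing $c_n=c(H_n)$, we have
\begin{equation}\label{increments}
c_n\leq c_{n+1}\leq c(\langle H_n,g_n\rangle)\leq c_n+1.
\end{equation}

\step{Step 1:} If $\Omega(H_m)\neq\varnothing$, then $c_m\leq b:=c_0e^{1/\eta}$.

\smallskip
Let $n<m$. Since $g_n\notin H_n$ and $H_n$ contains every element that moves $o$ by at most $R_0$, we have $d(g_no,H_no)>R_0$. So \eqref{bad} and Proposition \ref{lengtharea} give
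\[\eps_o(g_n^{-1}H_ng_n)=\eps_{g_no}(H_n)\geq\eta/c_n.\]
Call $n$ a \emph{jump} if $c_{n+1}=c_n+1$. At a jump, \eqref{increments} and Lemma \ref{subadditive} show that $\langle H_n,g_n\rangle=H_n*\langle g_n\rangle$. So $H_n$ and $g_n^{-1}H_ng_n$ generate their free product. All the earlier groups $g_i^{-1}H_ig_i$ lie in $H_n$. By induction, the groups $g_n^{-1}H_ng_n$ for the jumps $n<m$ generate their free product. This product lies in $H_m$, whose limit set has measure zero. Each integer $k$ with $c_0\leq k<c_m$ equals $c_n$ for exactly one jump $n$. Lemma \ref{freeproduct} now gives
\[1\geq\sum_{k=c_0}^{c_m-1}\frac\eta k\geq\eta\log\frac{c_m}{c_0}.\]

\step{Step 2:} The process stops.

\smallskip
Suppose it does not. Then $\Omega(H_n)\neq\varnothing$ and $c_n\leq b$ for all $n$. We measure radii on $\bS^2$ from $o$.

\step{Claim:} There is $\tau\in(0,1)$ with the following property. Let $k_n\in g_nH_0$ be any elements, and let $\Lambda_\infty$ be a Hausdorff limit of a subsequence of $k_n^{-1}\Lambda(H_n)$. Then either $\Lambda_\infty=\bS^2$, or $\Lambda_\infty$ is countable and misses a disc of radius $\tau$.

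\smallskip
\emph{Proof of Claim:} Let $G_n=k_n^{-1}H_nk_n$. Note that $k_n\in H_{n+1}\setminus H_n$, so $G_n\leq H_{n+1}$. Pass to a further subsequence along which the $G_n$ converge pointwise, as subsets of the countable set $\Gamma$, to a subgroup $G_\infty$.

The group $G_\infty$ is abelian. Otherwise two non-commuting elements lie in $G_m\cap G_n$ for some $m<n$, and hence in $H_n\cap k_n^{-1}H_nk_n$. By Lemma \ref{drop}, $H_n$ would not be compressed.

We may assume that $\Lambda_\infty$ has at least three points and that its complement $\Omega_\infty$ is non-empty. The set $\Lambda_\infty$ is $G_\infty$-invariant, so $\Omega_\infty\subset\Omega(G_\infty)$. We show that $\Omega_\infty/G_\infty$ has hyperbolic area at most $4\pi b$.

Let $A\subset\Omega_\infty$ be a compact set disjoint from its translates under $G_\infty\setminus\{1\}$. For large $n$ it lies in $\Omega(G_n)$ and is disjoint from its translates under $G_n\setminus\{1\}$. To see the latter, suppose that $\gamma_nA$ meets $A$ for infinitely many $n$, with $1\neq\gamma_n\in G_n$. A constant subsequence would lie in $G_\infty$. So along a subsequence $\gamma_no$ and $\gamma_n^{-1}o$ converge to points of $\bS^2$. Both points lie in $\Lambda_\infty$, because the distance from $o$ to $\CH(G_n)$ is bounded. Then $\gamma_nA$ converges to the first point, which is not in $A$, a contradiction.

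Thus $A$ has area at most $4\pi b$ in the hyperbolic metric $\rho_n$ of $\Omega(G_n)$, by Theorem \ref{kleinian}(iii). The hyperbolic metric $\rho_\infty$ of $\Omega_\infty$ satisfies $\rho_\infty\leq\liminf\rho_n$. Indeed, by the theorems of Montel and Hurwitz, uniformising maps of $\Omega(G_n)$ based at a given point of $\Omega_\infty$ subconverge to a holomorphic map into $\Omega_\infty$. By Fatou's Lemma $A$ has $\rho_\infty$-area at most $4\pi b$. Letting $A$ run over the compact subsets of a Borel fundamental set gives the area bound.

A component of $\Omega_\infty/G_\infty$ is therefore a closed Riemann surface with at most $2b+2$ punctures. It is an open subset of $\Omega(G_\infty)/G_\infty$, which is a sphere, a twice punctured sphere or a torus. The inclusion extends holomorphically over the punctures to an isomorphism of closed surfaces. Hence $\Lambda_\infty$ consists of $\Lambda(G_\infty)$ and at most $2b+2$ orbits of $G_\infty$. In particular it is countable.

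Finally, take the upper half-space model with $o=(0,1)$ in which $G_\infty$ fixes $\infty$. Its elements have the form $z\mapsto\lambda z+\mu$, and either they are all translations or they have a common finite fixed point. Choose $z_0\in\{0,1\}$ at distance at least $1/2$ from that point, if there is one. Let $D$ be the Euclidean disc of radius $r\leq1/4$ about $z_0$. An element $\gamma$ with $\gamma D\cap D\neq\varnothing$ has $|\lambda-1|\leq8r$ and $|\mu|\leq12r$, so it moves $o$ by $O(r)$. If $r$ is small in terms of the injectivity radius of $N$ at the image of $o$, this forces $\gamma=1$. Then $D$ contains at most $2b+2$ points of $\Lambda_\infty$. So it contains a disc missing $\Lambda_\infty$ whose radius depends only on $r$ and $b$.\hfill$\square$

\medskip
We first apply the Claim with $k_n=g_n$. The sets $g_n^{-1}H_n\subset H_{n+1}\setminus H_n$ are pairwise disjoint, so the sets $g_n^{-1}H_nB$ leave every compact subset of $\bH$. They stay within bounded distance of $g_n^{-1}\CH(H_n)$, because $H_0\leq H_n$. Hence, along any subsequence as in the Claim, the sets $g_n^{-1}(H_nB\cup\Lambda(H_n))$ converge to $\Lambda_\infty$. A countable compact set is covered by finitely many open discs of arbitrarily small total radius. So if $\Lambda_\infty$ were countable, $\kappa_{H_n}(g_no)$ would tend to zero, contrary to \eqref{bad}. We conclude that $g_n^{-1}\Lambda(H_n)\to\bS^2$.

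Let $\delta_n(y)$ be the largest angular radius, seen from $y$, of a round open disc in $\Omega(H_n)$. We have just shown that $\delta_n(g_no)\to0$. On the other hand, some point of $g_nH_0o$ lies outside $\CH(H_n)$, and there $\delta_n\geq\pi/2$. Indeed, otherwise Lemma \ref{finite} shows that $H_0\cap g_n^{-1}H_ng_n$ has finite index in $H_0$. This group is then non-abelian, and Lemma \ref{drop} contradicts the fact that $H_n$ is compressed.

Fix a finite generating set of $H_0$ whose elements move $o$ by at most $\ell$. Any two points of $g_nH_0o$ are joined by a chain of such points with steps of length at most $\ell$. By \eqref{harnack}, each step changes $\delta_n$ by a factor of at most $e^\ell$. So for large $n$ there is $k_n\in g_nH_0$ with
\[e^{-\ell}\tau/2\leq\delta_n(k_no)\leq\tau/2.\]
A Hausdorff limit of a subsequence of $k_n^{-1}\Lambda(H_n)$ is then a proper subset of $\bS^2$ that meets every disc of radius $\tau$. This contradicts the Claim and proves Step 2.

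\medskip
Let $H_m$ be the last group. By Step 1 and \eqref{increments}, $c_m\leq b+1\leq\exp(Ce^{4R})$. If $H_m$ is $R$-isolated we take $H=H_m$. Otherwise $\Omega(H_m)=\varnothing$, and $H_m$ has finite index in $\Gamma$ by Lemma \ref{finite}. Then $\Gamma$ is finitely generated and $c(\Gamma)\leq c_m$, since Euler characteristic is multiplicative under finite covers. In this case we take $H=\Gamma$.
\end{proof}

\subsection{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $o\in\bH$ lie over the centre of the ball. If $\Gamma$ is finitely generated, then by Tameness the ball lies in a compact core $P$, and $c(P)=c(\Gamma)$. This settles the cases where $N$ has finite volume or $\Gamma$ is abelian, since then $c(\Gamma)\leq1$.

Otherwise apply Theorem \ref{existence} with radius $R+1$. If $H=\Gamma$ we again take a compact core. If $H$ is $(R+1)$-isolated, choose a compact connected submanifold $K$ which contains the closed ball of radius $R$ and lies in the ball of radius $R+1$. If $\pi_1(K)\to\Gamma$ is trivial, then the closed ball of radius $R$ is embedded and we take it as $P$. If not, Theorem \ref{engulf} gives $P$.
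\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and the Corollary]
Apply Theorem \ref{uniform} to a sequence of concentric balls with radii tending to infinity, each containing the previous submanifold in its interior. This gives an exhaustion by compact, connected, irreducible, $\pi_1$-injective submanifolds $P_i$. Each $P_i$ lifts to a compact core of the cover corresponding to $\pi_1(P_i)$. By Tameness and the uniqueness of cores \cite{MMS}, $\inte(P_i)$ is homeomorphic to that cover, so it is hyperbolizable.

Part (i) of the Corollary holds because a compact irreducible 3-manifold with non-empty boundary and free fundamental group is a handlebody \cite{He}. Part (ii) is proved in \cite[Theorem 2.6]{CV} under the additional assumption that $N$ has a $\pi_1$-injective exhaustion, which Theorem \ref{main} provides.
\end{proof}

\end{document}
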